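\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title[Morava K-theory of unbounded homotopy limits]{Morava K-theory of unbounded homotopy limits: a counterexample, and a short proof of a higher height Mitchell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
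Angelini-Knoll and Salch state five conditions on a tower of spectra, not assumed uniformly bounded below, which are meant to force its homotopy limit to be $K(n)$-acyclic. We show that this statement is false at every prime and every positive height: the tower in the theorems of Lin and Gunawardena satisfies all five conditions. We then prove two substitutes. One of them gives a short proof of the intended application, the $K(m)$-acyclicity of $TP$ and of algebraic $K$-theory of an $E_2$ form of $BP\langle n\rangle$ for $m\ge n+2$. The proof works at all primes and needs no assumption on the higher differentials of any spectral sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a homology theory $E_*$ vanishes on a tower of spectra
\[ \dots \to X_2\to X_1\to X_0, \]
at least as a pro-object. When does it vanish on $\holim_i X_i$? A theorem of Adams \cite[Theorem III.15.2]{Ada74} settles this when $E$ is bounded below and of finite type and the $X_i$ have a common lower bound. Morava $K$-theory is not bounded below, and the Greenlees tower that approximates topological periodic cyclic homology $TP(R)=THH(R)^{t\T}$ has no common lower bound. To cover this case, Angelini-Knoll and Salch state the following as the main theorem of \cite{AKS}.

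\begin{statement}[\cite{AKS}]\label{claim}
Let $p$ be a prime, and let $n\ge 1$ and $M$ be integers. Assume that a tower $\{X_i\}_{i\in\Z}$ has the following properties.
\begin{enumerate}
\item Every $X_i$ is $p$-complete and bounded below.
\item Every $H_*(X_i;\F_p)$ is of finite type.
\item The Margolis homology groups $H(H_*(X_i;\F_p),Q_n)$ form a pro-zero tower of graded vector spaces.
\item The group $\pi_s(\holim_i X_i)/p$ is finite for all sufficiently large $s$.
\item No $H_*(X_i;\F_p)$ has a nonzero $A_*$-comodule primitive in degree $\ge M$.
\end{enumerate}
Then $K(n)_*(\holim_i X_i)=0$.
\end{statement}

This paper began as a search for a simpler proof of Statement \ref{claim}. We do not give one, and there can be none, because the statement is false.

\begin{theorem}[Theorem \ref{counterexample}]\label{intro counter}
For each prime $p$ there is a tower which satisfies (1)--(5), with $M=0$ and for all $n\ge 1$ at once, and whose homotopy limit is the $p$-completion of $S^{-1}$. This limit is not $K(n)$-acyclic for any $n$.
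\end{theorem}

At $p=2$ the tower consists of the stunted projective spectra $\mathbb{R}P^\infty_{-2i-1}$ of Lin's theorem. The tower is classical. Our only contribution here is to check (1)--(5) for it, which we have not seen done elsewhere. Remark \ref{gap} locates the faulty step in \cite{AKS}.

We offer two substitutes, with different hypotheses. Write $H_c^*=\colim_i H^*(X_i;\F_p)$. Condition (3) makes $\Ext^{s}_{E(Q_n)}(H^*_c,\F_p)$ vanish for $s>0$. If one asks for a vanishing of this kind over the whole Steenrod algebra, with coefficients in a finite complex, then (4) and (5) are not needed.

\begin{theorem}[Theorem \ref{limit theorem}]\label{intro limit}
Let $\{X_i\}$ satisfy (1) and (2). Suppose that there is a finite complex $V$ of type $n\ge1$ such that $\Ext_A^{s,*}(H^*V\otimes H_c^*,\F_p)=0$ for all sufficiently large $s$. Then $\holim_i X_i$ is $K(n)$-acyclic.
\end{theorem}

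This is an easy consequence of a spectral sequence of Caruso--May--Priddy \cite{CMP87}. The second substitute concerns the limits for which Statement \ref{claim} was designed. We write $\sigma$ for the degree one operator induced by an action of the circle $\T$.

\begin{theorem}[Theorem \ref{tate theorem}]\label{intro tate}
Let $Y$ be a bounded-below spectrum with $\T$-action, and let $V$ be a finite complex of type $n\ge 1$. Suppose that the mod $p$ Hurewicz map of $V\wedge Y$ is injective, and that the homology of $\pi_*(V\wedge Y)$ with respect to $\sigma$ is bounded above. Then $Y^{t\T}$ and $Y^{h\T}$ are $K(n)$-acyclic.
\end{theorem}

Theorem \ref{intro tate} recovers the main application of \cite{AKS} in full. That application extends Mitchell's theorem \cite{Mit90} that $K(\Z)$ is $K(m)$-acyclic for $m\ge2$.

\begin{definition}[{cf.\ \cite[Definition 4.1]{LN14}}]\label{forms}
For $n\ge 0$, an \emph{$E_2$ form of $BP\langle n\rangle$} is a complex oriented $p$-local $E_2$ ring spectrum $R$ whose orientation restricts to an isomorphism $\Z_{(p)}[v_1,\dots,v_n]\to\pi_*R$.
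\end{definition}

\begin{theorem}[Theorem \ref{application} and Corollary \ref{k-theory}]\label{intro application}
Let $p$ be any prime, let $R$ be an $E_2$ form of $BP\langle n\rangle$, and let $m\ge n+2$. Then $TP(R)$, $TC^-(R)$ and $K(R)$ are $K(m)$-acyclic, and so is $K(R')$ for every $R$-algebra $R'$.
\end{theorem}

In \cite{AKS} this is deduced from Statement \ref{claim} under two further assumptions: that $p$ is odd, and that the homological homotopy fixed point spectral sequence has the $E^\infty$-page which Bruner--Rognes \cite{BR05} found for $E_\infty$ forms. We need neither.

The conclusion of Theorem \ref{intro application} is not new. It follows from the descent and purity theorems of Clausen--Mathew--Naumann--Noel \cite{CMNN24} and Land--Mathew--Meier--Tamme \cite{LMMT24}, since $TC^-(R)$ and $TP(R)$ are $K(R)$-modules. Much finer results are due to Hahn--Wilson \cite{HW22} for $E_3$ $MU$-algebra forms, and to Angelini-Knoll \cite{AK26} for $E_1$ $MU$-algebra forms. The point of our proof is its economy. It reads the result off from the first differential of the Tate spectral sequence, with no use of purity, descent along $MU$, motivic filtrations, or the Segal conjecture for $THH$.

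Several of the ideas are borrowed. Playing $v_n$ against a Whitehead filtration of bounded length is the strategy of \cite{AKS}. The vanishing line that we obtain is a case of the weak canonical vanishing of \cite{HW22}. Lemmas \ref{bokstedt lemma} and \ref{filtration lemma} adapt a calculation of Angeltveit--Rognes \cite{AR05} to $E_2$ forms, and Lemma \ref{sigma lemma} is part of the $\sigma$-homology calculation in \cite{BR05}. What we add is that, with coefficients in one of Mitchell's finite complexes \cite{Mit85}, this calculation passes directly from homology to homotopy.

We make no claim about the variants of Statement \ref{claim} in \cite{AKS} that assume acyclicity at every stage of the tower, or about the application to the spectra $y(n)$ described there.

\subsection{Conventions}
Fix a prime $p$. We write $H=H\F_p$, and $H_*$ and $H^*$ have coefficients in $\F_p$. The Steenrod algebra is $A$, its dual is $A_*$, and $E(r)=E(Q_0,\dots,Q_r)\subset A(r)$ are the usual finite sub-Hopf algebras. Finite complexes are $p$-local. Such a complex $V$ has \emph{type $n$} if $n$ is the least integer with $K(n)_*V\neq0$. The symbols $E(-)$, $\Gamma(-)$ and $P_p(-)$ denote exterior, divided power, and height $p$ truncated polynomial algebras.

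For odd $p$, let $\xi_k,\tau_k\in A_*$ be the \emph{conjugates} of Milnor's generators. For $p=2$, let $\zeta_k$ be the conjugate generators, and put $\xi_k=\zeta_k^2$ and $\tau_k=\zeta_{k+1}$. At every prime $\Delta(\xi_k)=\sum_{i}\xi_i\otimes\xi_{k-i}^{p^i}$, and the comodule algebra
\[ B_r=(A/\!/E(r))_*\subset A_* \]
is generated by the $\xi_k$ with $k\ge1$ and the $\tau_k$ with $k>r$. As a vector space, $B_r=B_{r+1}\oplus\tau_{r+1}B_{r+1}$. We omit suspensions and Koszul signs from maps of comodules.

\subsection{Organization}
Section \ref{limits} contains the counterexample and the two substitutes. Section \ref{mitchell} proves Theorem \ref{intro application}. Appendix \ref{appendix} records the homology of a form of $BP\langle n\rangle$.

\section{Homotopy limits and Morava K-theory}\label{limits}

\subsection{Recollections}
By the periodicity theorem \cite[Theorem 9]{HS98}, a finite complex $V$ of type $n\ge1$ has a self-map $v\colon\Sigma^dV\to V$, with $d>0$, which is an isomorphism on $K(n)_*$. We replace $v$ by a power so that $H_*(v)=0$.

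\begin{lemma}\label{nilpotence lemma}
If $v$ acts nilpotently on $\pi_*(V\wedge X)$, then $X$ is $K(n)$-acyclic.
\end{lemma}
\begin{proof}
The spectrum $v^{-1}V\wedge X$ is contractible, and $K(n)_*(v^{-1}V)\cong K(n)_*V\neq0$. Apply the K\"unneth isomorphism for $K(n)$.
\end{proof}

We use three more published results.

\begin{theorem}[Mitchell \cite{Mit85}]\label{mitchell complexes}
For each $n\ge1$ there is a finite complex of type $n$ whose cohomology is free over $A(n-1)$, and hence over $E(r)$ for every $r<n$.
\end{theorem}

\begin{theorem}[{\cite{CMP87}, \cite[Proposition 2.2]{LNR12}}]\label{cmp}
For a tower $\{X_i\}$ of bounded-below spectra with homology of finite type, there is a natural, strongly convergent spectral sequence
\[ E_2^{s,t}=\Ext_A^{s,t}(\colim_i H^*X_i,\F_p)\Longrightarrow\pi_{t-s}(\holim_i X_i)^\wedge_p. \]
\end{theorem}

For the third, put $q=2p-2$. Let $P_k$ be the stunted spectrum $\mathbb{R}P_k^\infty$ if $p=2$, and the stunted $p$-local spectrum $(B\Sigma_p)_k^\infty$ if $p$ is odd. It has one cell in each dimension $\ge k$ that is congruent to $0$ or $-1$ modulo $q$.

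To describe its cohomology, write $H^*BC_p$ as $E(x)\otimes\F_p[y]$ with $y=\beta x$ if $p$ is odd, and as $\F_2[x]$ with $y=x^2$ if $p=2$. In the $A$-module $y^{-1}H^*BC_p$, put
\[ a_j=xy^{j(p-1)-1},\qquad b_j=y^{j(p-1)},\qquad\text{so that } |a_j|=jq-1,\quad |b_j|=jq. \]
Then $H^*P_{-iq-1}$ is the submodule with basis $\{a_j,b_j: j\ge -i\}$. The collapse maps $P_{-(i+1)q-1}\to P_{-iq-1}$ induce the inclusions of these submodules.

\begin{theorem}[Lin \cite{Lin80}, Gunawardena \cite{Gun80,AGM85}]\label{lin}
The $p$-completion of $\holim_i P_{-iq-1}$ is equivalent to the $p$-completion of $S^{-1}$.
\end{theorem}

See \cite[Section 4]{Beh} for this formulation at all primes.

\subsection{Does pro-vanishing of Margolis homology force acyclicity?}
It does not, even in the presence of the other four conditions.

\begin{theorem}\label{counterexample}
Let $X_i=(P_{-iq-1})^\wedge_p$ for $i\ge0$, and let $X_i=0$ for $i<0$. For every $n\ge1$, this tower satisfies conditions (1)--(5) of Statement \ref{claim} with $M=0$, and $K(n)_*(\holim_iX_i)\neq0$.
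\end{theorem}
\begin{proof}
Conditions (1) and (2) hold by construction. Since $p$-completion commutes with homotopy limits, Theorem \ref{lin} gives $\holim_iX_i\simeq(S^{-1})^\wedge_p$. Condition (4) therefore follows from Serre's finiteness theorem. Moreover $p$-completion is a $K(n)$-equivalence, so
\[ K(n)_*(\holim_iX_i)\cong K(n)_*(S^{-1})\neq0. \]
By finite type duality, we may check (3) and (5) in cohomology.

For (3), recall that $Q_n$ is a derivation with $Q_nx=y^{p^n}$ and $Q_ny=0$. With $e=(p^n-1)/(p-1)$, this gives
\[ Q_na_j=b_{j+e},\qquad Q_nb_j=0. \]
So for $i\ge 0$ the Margolis homology of $H^*X_i$ has as a basis the $b_j$ with $-i\le j<-i+e$. Each of these is the boundary $Q_na_{j-e}$ in $H^*X_{i+e}$. Hence $X_{i+e}\to X_i$ induces zero on Margolis homology, in all degrees simultaneously.

For (5), we must show that every class of degree $\ge0$ in $H^*X_i$ is decomposable over $A$. For $i\ge0$, this module contains $a_0=xy^{-1}$. If $p$ is odd, the total reduced power of $a_0$ is $xy^{-1}(1+y^{p-1})^{-1}$. If $p=2$, the total square of $a_0=x^{-1}$ is $x^{-1}(1+x)^{-1}$. Writing $\mathcal{P}^j=Sq^{2j}$ and $\beta=Sq^1$ when $p=2$, we get
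\[ a_j=(-1)^j\,\mathcal{P}^ja_0\quad(j\ge1),\qquad b_j=\beta a_j\quad(j\ge0). \]
These classes span $H^*X_i$ in degrees $\ge0$.
\end{proof}

\begin{remark}\label{gap}
Put $G_{i,s}=k(n)_t(\tau_{\ge s}X_i)$, where $k(n)$ is connective Morava $K$-theory and $\tau_{\ge s}$ is the Whitehead cover. The proof in \cite{AKS} needs the map
\begin{equation}\label{bad map}
\lim_iG_{i,M}\longrightarrow\colim_{s\to-\infty}\ \lim_iG_{i,s}
\end{equation}
to vanish. It shows that each element of the domain dies in $\lim_i\colim_sG_{i,s}$, and its last step appeals to finite-dimensionality to conclude. But finite-dimensionality does not allow the limit and the colimit to be exchanged. For instance, take $G_{i,s}=\F_p$ for $s\ge-i$ and $G_{i,s}=0$ otherwise, with identity maps wherever possible. Then $\colim_s\lim_iG_{i,s}=\F_p$, while $\lim_i\colim_sG_{i,s}=0$.

For the tower of Theorem \ref{counterexample}, Adams's theorem identifies \eqref{bad map} with the map induced on $k(n)_t$ by $\tau_{\ge0}(S^{-1})^\wedge_p\to(S^{-1})^\wedge_p$. This is a $K(n)$-equivalence, so \eqref{bad map} is nonzero for suitable $t$.
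\end{remark}

\subsection{A criterion for sequential limits}

\begin{theorem}\label{limit theorem}
Let $\{X_i\}$ be a tower of bounded-below spectra with homology of finite type, and put $H_c^*=\colim_iH^*X_i$. Suppose that there are a finite complex $V$ of type $n\ge1$ and an integer $s_0\ge 1$ such that
\[ \Ext_A^{s,*}(H^*V\otimes H^*_c,\F_p)=0\quad\text{for all }s\ge s_0. \]
Then $X=\holim_iX_i$ is $K(n)$-acyclic.
\end{theorem}
\begin{proof}
Apply Theorem \ref{cmp} to the tower $\{V\wedge X_i\}$. Its limit is $V\wedge X$, which is $p$-complete because a power of $p$ annihilates $V$. By hypothesis and strong convergence, filtration $s_0$ of $\pi_*(V\wedge X)$ is zero. Since $H^*(v)=0$, the map $v$ is zero on the $E_2$-page, so it raises filtration. Hence $v^{s_0}$ acts as zero on $\pi_*(V\wedge X)$, and Lemma \ref{nilpotence lemma} applies.
\end{proof}

\begin{remark}
The hypothesis holds, with $s_0=1$, whenever $H_c^*$ is built by extensions and filtered colimits from modules $A\otimes_{A(n-1)}N$. Indeed, for $V$ as in Theorem \ref{mitchell complexes}, the module $H^*V\otimes(A\otimes_{A(n-1)}N)\cong A\otimes_{A(n-1)}(H^*V\otimes N)$ is free. Furthermore $\Ext_A^s(-,\F_p)$ is dual to $\Tor^A_s(\F_p,-)$, which commutes with filtered colimits.
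\end{remark}

\subsection{A criterion for Tate spectra}
Let $W$ be a bounded-below spectrum with $\T$-action. The spectra $(\tau_{\ge r}W)^{t\T}$ filter $W^{t\T}$. Their homotopy limit as $r\to\infty$ is zero, because homotopy fixed points commute with limits and homotopy orbits preserve connectivity. The filtration therefore gives the conditionally convergent Tate spectral sequence
\begin{equation}\label{tate ss}
\widehat{E}^2=\pi_*(W)[t^{\pm1}]\Longrightarrow\pi_*(W^{t\T}),\qquad |t|=-2,
\end{equation}
in which filtration $r$ is the row $\pi_r(W)[t^{\pm1}]$. Up to sign, the first differential is $d^2(wt^j)=(\sigma w+j\eta w)t^{j+1}$; see \cite[Lemma 1.4.2]{Hes96}. If the mod $p$ Hurewicz map of $W$ is injective, then $\eta$ acts as zero on $\pi_*W$. In that case $\sigma^2=0$ and $\widehat{E}^3=H(\pi_*W,\sigma)[t^{\pm1}]$.

\begin{theorem}\label{tate theorem}
Let $Y$ be a bounded-below spectrum with $\T$-action, let $V$ be a finite complex of type $n\ge1$, and put $W=V\wedge Y$. Suppose that $\pi_*W\to H_*W$ is injective and that $H(\pi_*W,\sigma)$ is bounded above. Then $Y^{t\T}$ and $Y^{h\T}$ are $K(n)$-acyclic.
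\end{theorem}
\begin{proof}
Choose $a$ and $b$ so that $\pi_*W$ vanishes below degree $a$ and $H(\pi_*W,\sigma)$ vanishes above degree $b$. Then the $\widehat{E}^3$-page of \eqref{tate ss} lies in the rows $a\le r\le b$. So the spectral sequence degenerates at a finite page, and it converges strongly by \cite[Theorem 7.1]{Boa99}. It follows that $(\tau_{\ge b+1}W)^{t\T}\to W^{t\T}$ is zero on homotopy groups.

If $a+Nd>b$, then the equivariant map $v^N\wedge1\colon\Sigma^{Nd}W\to W$ lifts equivariantly to $\tau_{\ge b+1}W$. Hence $v^N$ acts as zero on $\pi_*(W^{t\T})=\pi_*(V\wedge Y^{t\T})$. By Lemma \ref{nilpotence lemma}, $Y^{t\T}$ is $K(n)$-acyclic.

Finally, $v$ acts as zero on $\pi_*W\subset H_*W$. So $Y$ is $K(n)$-acyclic, and so is the colimit $Y_{h\T}$. The cofiber sequence $\Sigma Y_{h\T}\to Y^{h\T}\to Y^{t\T}$ gives the claim for $Y^{h\T}$.
\end{proof}

\section{Mitchell's theorem at higher heights}\label{mitchell}

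Throughout this section, $R$ is an $E_2$ form of $BP\langle n\rangle$. Our goal is to verify the hypotheses of Theorem \ref{tate theorem} for $Y=THH(R)$.

\subsection{Trace methods}
The spectrum $THH(R)$ is an $E_1$ ring on which $\T$ acts by ring maps, and $TC^-(R)$ and $TP(R)$ are its homotopy fixed point and Tate spectra. Thus
\[ \Lambda=H_*THH(R) \]
is an associative $A_*$-comodule algebra, and $\sigma$ is a square-zero derivation and a comodule map. We do not assume that $\Lambda$ is commutative. The $E_2$ map $R\to H$ identifies $H_*R$ with $B_n$ (Lemma \ref{homology of forms}). It also induces a map $f\colon\Lambda\to H_*THH(H)$ of comodule algebras which commutes with $\sigma$.

The skeletal filtration $F_0\subset F_1\subset\cdots$ of $\Lambda$ is multiplicative. It is computed by the B\"okstedt spectral sequence, with $E^2=HH_*(H_*R)$, which is a spectral sequence of algebras \cite[Proposition 4.3]{AR05}. For $b\in H_*R$, the class $\sigma b$ lies in $F_1$ and is represented by the Hochschild cycle $1\otimes b$.

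We recall B\"okstedt's calculation for the ring $H$; see \cite[Section 5]{AR05}. It says that
\begin{equation}\label{thh fp}
H_*THH(H)=A_*[\mu_0],\qquad\sigma\xi_k=0,\qquad\sigma\tau_k=\mu_0^{p^k},
\end{equation}
where $\mu_0$ is a comodule primitive of degree $2$. For odd $p$, the B\"okstedt spectral sequence of $H$ has
\[ E^2=A_*\otimes E(\sigma\xi_k:k\ge1)\otimes\Gamma(\sigma\tau_k:k\ge0), \]
and its first nonzero differential is the $A_*$-linear derivation given, up to units, by
\begin{equation}\label{bokstedt differential}
d^{p-1}\gamma_j(\sigma\tau_k)=\sigma\xi_{k+1}\cdot\gamma_{j-p}(\sigma\tau_k)\qquad(j\ge p).
\end{equation}

\begin{lemma}\label{bokstedt lemma}
The associated graded algebra of $\Lambda$ is
\[ B_n\otimes E(\sigma\xi_1,\dots,\sigma\xi_{n+1})\otimes P_p(\sigma\tau_k:k>n). \]
\end{lemma}
\begin{proof}
For $p=2$, the algebra $B_n$ is polynomial on $\xi_1,\dots,\xi_{n+1}$ and the $\tau_k$ with $k>n$, so the displayed algebra is the $E^2$-page. For odd $p$, the $E^2$-page is $B_n\otimes E(\sigma\xi_k:k\ge1)\otimes\Gamma(\sigma\tau_k:k>n)$, which injects into the $E^2$-page for $H$. So its first differential is also given by \eqref{bokstedt differential}, and the displayed algebra is the $E^p$-page. In both cases that algebra is generated in filtrations $0$ and $1$, so there are no further differentials.
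\end{proof}

\subsection{The operator $\sigma$ on homology}
Put $\mu=\mu_0^{p^{n+1}}$ and
\[ D=B_n[\mu]\subset H_*THH(H). \]
By \eqref{thh fp}, $D$ is a $\sigma$-stable subcomodule algebra, and $\sigma\tau_k=\mu^{p^{k-n-1}}$ for $k>n$.

\begin{lemma}\label{filtration lemma}
There is a finite filtration of $\Lambda$ by $\sigma$-stable subcomodules whose quotients, with their operators $\sigma$, are finite sums of suspensions of $D$.
\end{lemma}
\begin{proof}
For $1\le k\le n+1$ put $\lambda_k=\sigma\xi_k\in\Lambda$. For $S\subset\{1,\dots,n+1\}$, let $\lambda_S$ be the product of the $\lambda_k$ with $k\in S$, in increasing order. Let $U\subset\Lambda$ be spanned by the ordered products $b\prod_{k>n}(\sigma\tau_k)^{e_k}$ with $b\in B_n$ and $0\le e_k<p$. By Lemma \ref{bokstedt lemma}, $\Lambda=\bigoplus_S\lambda_SU$, and each summand is a copy of $U$. By \eqref{thh fp}, $f$ kills every $\lambda_k$ and maps $U$ isomorphically onto $D$. So the ideal $I=\ker f$ satisfies
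\[ I=\bigoplus_{S\neq\emptyset}\lambda_SU,\qquad\Lambda/I\cong D,\qquad F_0\cap I=0,\qquad F_1\cap I=\bigoplus_k\lambda_kB_n. \]

We claim that each $\lambda_k$ is primitive. Let $b\in B_n$ have even degree. Then $\sigma(b^p)$ vanishes in $F_1/F_0$ and in $H_*THH(H)$, by the Leibniz rule and commutativity there. So it lies in $F_0\cap I=0$. The coaction on $\lambda_k$ is therefore $\sum_i\xi_i\otimes\sigma(\xi_{k-i}^{p^i})=1\otimes\lambda_k$.

Next, the $\lambda_k$ generate an exterior algebra. Indeed, $\lambda_k^2$ and $\lambda_j\lambda_k+\lambda_k\lambda_j$ vanish in $F_2/F_1$, so they are primitives of even degree in $F_1\cap I$. The only primitives in $B_n$ are the scalars, so the primitives in $F_1\cap I$ are spanned by the $\lambda_k$. These have odd degree, so the elements in question are zero.

It follows that
\[ J^r=\bigoplus_{|S|\ge r}\lambda_SU\quad\text{is equal to}\quad\sum_{|S|=r}\lambda_S\Lambda, \]
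and that $\lambda_SI\subset J^{|S|+1}$. Each $\lambda_S$ is primitive and is killed by $\sigma$. Hence $J^r$ is a $\sigma$-stable subcomodule, and left multiplication by the $\lambda_S$ gives an isomorphism $\bigoplus_{|S|=r}\Lambda/I\to J^r/J^{r+1}$ which respects the coaction and $\sigma$.
\end{proof}

\begin{lemma}\label{sigma lemma}
Let $Z\subset D$ be the kernel of $\sigma$. There are short exact sequences of comodules
\begin{equation}\label{two sequences}
0\to Z\to D\xrightarrow{\ \sigma\ }\mu Z\to0,\qquad0\to\mu Z\to Z\to B_{n+1}\to0.
\end{equation}
\end{lemma}
\begin{proof}
The element $\mu$ is a primitive non-zero-divisor with $\sigma\mu=0$, and $\sigma D\subset\mu D$. Thus $Z\cap\mu D=\mu Z$, which contains $\sigma D$. Conversely $\mu z=\sigma(\tau_{n+1}z)$ for $z\in Z$. This proves the first sequence, and it shows that setting $\mu=0$ embeds $Z/\mu Z$ in $B_n$.

Modulo $\mu$, the derivation $\mu^{-1}\sigma$ sends $b+\tau_{n+1}b'$ to $b'$, for $b,b'\in B_{n+1}$. So the image of $Z$ in $B_n$ lies in $B_{n+1}$. It is all of $B_{n+1}$, because the algebra $Z$ contains every $\xi_k$ and, for $k\ge n+2$, the element $\tau_k-\tau_{n+1}\mu^{p^{k-n-1}-1}$.
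\end{proof}

\subsection{From homology to homotopy}

\begin{prop}\label{finite homology}
Let $V$ be a finite complex of positive type such that $H^*V$ is free over $E(n+1)$, and put $W=V\wedge THH(R)$. Then $\pi_*W\to H_*W$ is injective, and $H(\pi_*W,\sigma)$ is finite-dimensional.
\end{prop}
\begin{proof}
For a comodule $N$, put $\Pi(N)=\Hom_{A_*}(\F_p,H_*V\otimes N)$, the graded vector space of primitives. Call $N$ \emph{good} if $\Ext^{s,*}_{A_*}(\F_p,H_*V\otimes N)=0$ for all $s>0$. An extension of good comodules is good, and $\Pi$ is exact on short exact sequences of good comodules.

By change of rings,
\[ \Ext_{A_*}(\F_p,H_*V\otimes B_{n+1})\cong\Ext_{E(n+1)}(H^*V,\F_p). \]
So $B_{n+1}$ is good and $\Pi(B_{n+1})$ is finite-dimensional. By the second sequence in \eqref{two sequences} and induction, $Z/\mu^jZ$ is good for every $j$. In a fixed internal degree, the $\Ext$ groups of $H_*V\otimes\mu^jZ$ vanish for large $j$, by connectivity. Hence $Z$ is good. Therefore $\mu Z$ and $D$ are good as well.

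Applying $\Pi$ to \eqref{two sequences} shows that $\sigma$ on $\Pi(D)$ has kernel $\Pi(Z)$ and image $\Pi(\mu Z)$, and that
\[ H(\Pi(D),\sigma)\cong\Pi(B_{n+1}). \]
By Lemma \ref{filtration lemma}, $\Lambda$ is good, and the complex $\Pi(\Lambda)$ has a finite filtration whose quotients are finite sums of suspensions of $\Pi(D)$. So $H(\Pi(\Lambda),\sigma)$ is finite-dimensional.

The spectrum $W$ is bounded below, has homology of finite type, and is annihilated by a power of $p$. Its Adams spectral sequence therefore converges strongly to $\pi_*W$. Since $\Lambda$ is good, this spectral sequence is concentrated on the $0$-line. Thus the Hurewicz map, which commutes with $\sigma$, is an isomorphism $\pi_*W\cong\Pi(\Lambda)$.
\end{proof}

\begin{theorem}\label{application}
For $m\ge n+2$, the spectra $TP(R)$ and $TC^-(R)$ are $K(m)$-acyclic.
\end{theorem}
\begin{proof}
Theorem \ref{mitchell complexes} provides a complex $V$ of type $m$ whose cohomology is free over $E(n+1)$. By Proposition \ref{finite homology}, Theorem \ref{tate theorem} applies to $V$ and $Y=THH(R)$.
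\end{proof}

\begin{corollary}\label{k-theory}
For $m\ge n+2$, the spectrum $K(R)$ is $K(m)$-acyclic, and so is $K(R')$ for every $R$-algebra $R'$.
\end{corollary}
\begin{proof}
We may $p$-complete all spectra, since this does not change $K(m)$-homology. Then $TC(R)$ is the fiber of a map $TC^-(R)\to TP(R)$ \cite[Corollary 1.5]{NS18}, so it is $K(m)$-acyclic by Theorem \ref{application}. The same holds for $TC(\Z_{(p)})$, since $H\Z_{(p)}$ is a form of $BP\langle0\rangle$.

By the Dundas--Goodwillie--McCarthy theorem \cite{DGM13}, the maps $K(R)\to K(\Z_{(p)})$ and $TC(R)\to TC(\Z_{(p)})$ have equivalent fibers. The spectrum $K(\Z_{(p)})$ is a module over $K(\Z)$, so it is $K(m)$-acyclic by Mitchell's theorem \cite{Mit90}. Hence $K(R)$ is $K(m)$-acyclic. Finally, $K(R')$ is a module over the ring spectrum $K(R)$.
\end{proof}

\appendix

\section{The homology of a form of $BP\langle n\rangle$}\label{appendix}
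The following is well known; see \cite[Section 4]{LN14} for $p=2$. We include an argument that works at every prime.

\begin{lemma}\label{homology of forms}
If $R$ is an $E_2$ form of $BP\langle n\rangle$, then $R\to H$ identifies $H_*R$ with $B_n$.
\end{lemma}
\begin{proof}
Put $v_0=p$. As an $R$-module, $H$ is the iterated cofiber $R/(v_0,\dots,v_n)$. Each $v_k$ has zero Hurewicz image in $H_*BP$, hence in $H_*R$. So each of the $n+1$ cofiber sequences gives a short exact sequence in homology. It follows that $A\to H^*R$ is onto, and that the Poincar\'e series of $H^*R$ is that of $A$ divided by $\prod_{k=0}^n(1+z^{2p^k-1})$.

This is also the Poincar\'e series of $A/\!/E(n)$, which vanishes in odd degrees below $2p^{n+1}-1$. So $Q_0,\dots,Q_n$ annihilate the generator of $H^*R$. The resulting surjection $A/\!/E(n)\to H^*R$ is an isomorphism by counting dimensions. Now dualize.
\end{proof}

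\begin{thebibliography}{99}

\bibitem{Ada74} J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem{AGM85} J.~F. Adams, J.~H. Gunawardena and H.~Miller, The Segal conjecture for elementary abelian $p$-groups, \emph{Topology} 24 (1985), 435--460.

\bibitem{AK26} G.~Angelini-Knoll, Syntomic cohomology of truncated Brown--Peterson spectra, arXiv:2602.14380.

\bibitem{AKS} G.~Angelini-Knoll and A.~Salch, Commuting unbounded homotopy limits with Morava K-theory, arXiv:2003.03510. We refer to the revised version, whose main theorem has the five hypotheses of Statement \ref{claim}.

\bibitem{AR05} V.~Angeltveit and J.~Rognes, Hopf algebra structure on topological Hochschild homology, \emph{Algebr. Geom. Topol.} 5 (2005), 1223--1290.

\bibitem{Beh} M.~Behrens, Some root invariants at the prime 2, arXiv:math/0507183.

\bibitem{Boa99} J.~M. Boardman, Conditionally convergent spectral sequences, \emph{Contemp. Math.} 239 (1999), 49--84.

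\bibitem{BR05} R.~R. Bruner and J.~Rognes, Differentials in the homological homotopy fixed point spectral sequence, \emph{Algebr. Geom. Topol.} 5 (2005), 653--690.

\bibitem{CMP87} J.~Caruso, J.~P. May and S.~B. Priddy, The Segal conjecture for elementary abelian $p$-groups, II, \emph{Topology} 26 (1987), 413--433.

\bibitem{CMNN24} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, Descent and vanishing in chromatic algebraic $K$-theory via group actions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 57 (2024), 1135--1190.

\bibitem{DGM13} B.~I. Dundas, T.~G. Goodwillie and R.~McCarthy, \emph{The local structure of algebraic K-theory}, Springer, 2013.

\bibitem{Gun80} J.~H.~C. Gunawardena, \emph{Segal's conjecture for cyclic groups of (odd) prime order}, J.~T. Knight Prize Essay, Cambridge, 1980.

\bibitem{HW22} J.~Hahn and D.~Wilson, Redshift and multiplication for truncated Brown--Peterson spectra, \emph{Ann. of Math.} 196 (2022), 1277--1351.

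\bibitem{Hes96} L.~Hesselholt, On the $p$-typical curves in Quillen's $K$-theory, \emph{Acta Math.} 177 (1996), 1--53.

\bibitem{HS98} M.~J. Hopkins and J.~H. Smith, Nilpotence and stable homotopy theory II, \emph{Ann. of Math.} 148 (1998), 1--49.

\bibitem{LMMT24} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, Purity in chromatically localized algebraic $K$-theory, \emph{J. Amer. Math. Soc.} 37 (2024), 1011--1040.

\bibitem{LN14} T.~Lawson and N.~Naumann, Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime 2, \emph{Int. Math. Res. Not.} (2014), 2773--2813.

\bibitem{Lin80} W.~H. Lin, On conjectures of Mahowald, Segal and Sullivan, \emph{Math. Proc. Cambridge Philos. Soc.} 87 (1980), 449--458.

\bibitem{LNR12} S.~Lun{\o}e-Nielsen and J.~Rognes, The topological Singer construction, \emph{Doc. Math.} 17 (2012), 861--909.

\bibitem{Mit85} S.~A. Mitchell, Finite complexes with $A(n)$-free cohomology, \emph{Topology} 24 (1985), 227--246.

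\bibitem{Mit90} S.~A. Mitchell, The Morava $K$-theory of algebraic $K$-theory spectra, \emph{$K$-Theory} 3 (1990), 607--626.

\bibitem{NS18} T.~Nikolaus and P.~Scholze, On topological cyclic homology, \emph{Acta Math.} 221 (2018), 203--409.

\end{thebibliography}

\end{document}
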